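\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{A Fixed-design Approach for Inference and False Discovery Rate Control in Generalized Linear Models of Proportional Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the number of features $p$ is proportional to the sample size $n$, the maximum likelihood estimator in a generalized linear model (GLM) is biased. The known corrections, and the feature selection methods built on them, require a distributional model for the features, usually a Gaussian one. This paper treats a fixed design, for every canonical GLM and without sparsity, when $p/n$ is below a constant. The estimator applies a measurement-error score to leave-one-out linear predictors. Its squared standardized bias, summed over all $p$ directions, is bounded by a deterministic coherence index $Q$ of the design. All but $O(Q)$ of its $Z$ statistics are nearly standard normal, and the Benjamini--Hochberg procedure controls the false discovery rate (FDR) once the number of discoveries is large compared with $Q\log^3p$. For independent sub-Gaussian rows, with arbitrary dependence within a row, we prove that $Q=n^{o(1)}$. The guarantees then hold conditionally on the design and uniformly over coefficient vectors, including those chosen after seeing the design.
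\end{abstract}

\section{Introduction}
Logistic regression and other generalized linear models (GLMs) are routinely fitted with a number of features $p$ that is a noticeable fraction of the sample size $n$. A basic task is to select the features with nonzero coefficients while controlling the false discovery rate \cite{bh},
\[
\mathrm{FDR}=\E\left[\frac{\#\{k\in\widehat S:\beta_k^\star=0\}}{|\widehat S|\vee1}\right],
\]
in which $\beta^\star$ is the true coefficient vector and $\widehat S$ is the selected set.

Classical p-values are invalid in this moderate-dimensional setting. For Gaussian features, Sur and Cand\`es \cite{sc} and Zhao, Sur and Cand\`es \cite{zsc} showed that the maximum likelihood estimator (MLE) is inflated by two scalar factors, one for its mean and one for its variance. Dai, Lin, Xing and Liu \cite{dai} observed that null coordinates remain symmetric about zero, and used mirror statistics to control the FDR without estimating either factor. Both the scalar form of the bias and this symmetry come from the rotational invariance of a Gaussian design. For a given design matrix, the bias is an unknown $p$-vector whose entries can be as large as the standard errors. This leaves open whether inference and FDR control are possible when the features are fixed and only the responses are random.

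In this paper, we answer this question for every canonical GLM, under deterministic conditions on the design. We modify the inverse link of each observation according to its leverage. The resulting estimator is computed by repeated convex fits, and its inverse Hessian supplies the standard errors. No signal strength, scaling factor or feature distribution is estimated.

The error of the method is governed by one number $Q$, which measures the off-diagonal entries of weighted hat matrices. In units of standard errors, the total squared bias is $O(Q)$. For sub-Gaussian designs $Q=n^{o(1)}$, whereas the same quantity for the MLE is of order $n$ already in the Gaussian case. Every contrast is therefore estimated at the rate $n^{-1/2+o(1)}$, and all but $n^{o(1)}$ Wald statistics are asymptotically standard normal. The FDR is controlled with as few as $n^a$ discoveries, for any $a>0$. The main restriction is that $p/n$ must be below a positive constant, which we have not optimized.

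Section~\ref{sec:method} constructs the estimator and the selection rule. Section~\ref{sec:theory} states the guarantees, verifies the design conditions and compares the results with earlier work. Section~\ref{sec:conclusion} lists what remains open. All proofs are in the Appendix.

\section{FDR Control via a Leverage-corrected Score}\label{sec:method}
Let $X$ be a fixed $n\times p$ matrix of rank $p$, with rows $x_i^\top$. The responses are independent, and $y_i$ has the law
\begin{equation}\label{eq:model}
P_{\eta_i}(dy)=\exp\{y\eta_i-\rho(\eta_i)\}\,\nu(dy),\qquad \eta_i=x_i^\top\beta^\star,
\end{equation}
where $\nu$ is a known measure that is not a point mass. This includes the logistic, binomial and Poisson models, and the gamma and negative binomial models with known shape and canonical link.

\subsection{The conditional score}
Fix $M\ge1$. Given $|y_i|\le M$, the response follows \eqref{eq:model} with $\nu$ restricted to $[-M,M]$. For $0\le v\le v_0=1/(2M^2)$, define
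\[
\rho_v(t)=\log\int_{[-M,M]}e^{ty-vy^2/2}\,\nu(dy),\qquad g_v(y,w)=y-\rho_v'(w+vy).
\]
Suppose that $y$ follows the restricted model with parameter $\eta$, and that $W\sim N(\eta,v)$ is independent of $y$. Completing the square shows that the law of $y$ given $W+vy=t$ is proportional to $e^{ty-vy^2/2}\nu(dy)$, whatever the value of $\eta$. Hence
\begin{equation}\label{eq:score}
\E g_v(y,W)=0,\qquad \E g_v(y,W)^2=\E\rho_v''(W+vy).
\end{equation}
This is the conditional score of Stefanski and Carroll \cite{stef} for Gaussian measurement error. We apply it to a leave-one-out linear predictor, regarded as a noisy measurement of $\eta_i$.

\subsection{Construction of the estimator}
Since $v\rho_v''\le1/2$, we can define a modified inverse link $f_v$ by
\[
f_v\big(t-v\rho_v'(t)\big)=\rho_v'(t).
\]
It satisfies $0<f_v'\le2M^2$. Direct substitution shows that, when $\theta=W+vr$,
\begin{equation}\label{eq:link}
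r=y-f_v(\theta)\iff r=g_v(y,W),\qquad\text{and then}\quad \rho_v''(W+vy)=\frac{f_v'(\theta)}{1+vf_v'(\theta)}.
\end{equation}
If $\theta$ is a fitted value, $r$ its residual and $v$ its leave-one-out leverage, then $W=\theta-vr$ approximates the leave-one-out predictor. This leads to Algorithm~\ref{alg:fit}.

\begin{algorithm}[ht]
\caption{The leverage-corrected estimator.}\label{alg:fit}
\begin{enumerate}
\item Keep the observations in $\cA=\{i:|y_i|\le M,\ x_i^\top(X^\top X)^{-1}x_i\le h\}$. Set $v_i=0$.
\item Repeat until convergence:
\begin{enumerate}
\item Solve $\sum_{i\in\cA}x_i\{y_i-f_{v_i}(x_i^\top\beta)\}=0$ for $\beta$, and set $d_i=f_{v_i}'(x_i^\top\beta)$.
\item Update $v_i=x_i^\top\big(\sum_{l\in\cA\setminus\{i\}}d_lx_lx_l^\top\big)^{-1}x_i$ for all $i\in\cA$.
\end{enumerate}
\item Return the limit $\widehat\beta$ and $\widehat V=(\sum_{i\in\cA}d_ix_ix_i^\top)^{-1}$.
\end{enumerate}
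\end{algorithm}

\begin{remark}
For logistic regression we take $M=1$, and $f=f_v(\theta)$ solves $\operatorname{logit}f+v(1/2-f)=\theta$. In general $f_v=\rho_0'-v\rho_0'''/2+O(v^2)$, so the first-order part of the correction is Firth's \cite{firth}. The full equations have the form of the adaptive TAP equations of Opper and Winther \cite{ow}.
\end{remark}

We test $m\le p$ hypotheses $a_k^\top\beta^\star=0$. The vectors $a_k$ are called \emph{targets}, and are normalized so that $a_k^\top(X^\top X)^{-1}a_k=1$. For feature selection they are multiples of the coordinate vectors. Write $\widehat s_k^2=a_k^\top\widehat Va_k$, and let $\bar\Phi=1-\Phi$ be the standard normal tail.

\begin{algorithm}[ht]
\caption{Selection at level $q$ with minimum size $R_0\ge1$.}\label{alg:select}
\begin{enumerate}
\item Compute the p-values $2\bar\Phi(|a_k^\top\widehat\beta|/\widehat s_k)$. Set them to $1$ if Algorithm~\ref{alg:fit} fails.
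\item Let $R$ be the largest integer such that at least $R$ p-values are at most $qR/m$.
\item Select the corresponding targets if $R\ge R_0$. Otherwise select none.
\end{enumerate}
\end{algorithm}

\section{Generalized Linear Models with a Fixed Design}\label{sec:theory}
\subsection{Theoretical justification of the estimator}
Fix $\delta\in(0,1/2)$ and a compact interval $\cI$ in the interior of the natural parameter space.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item[(1)] $\sum_{i\notin S}x_ix_i^\top\succeq\delta X^\top X$ for every $S\subset[n]$ with $|S|\le\delta n$.
\item[(2)] The matrix $\big(a_k^\top(X^\top X)^{-1}a_l\big)_{k,l\le m}$ has operator norm at most $1/\delta$.
\item[(3)] $\eta_i\in\cI$ for all but at most $\delta n/8$ indices $i$.
\end{enumerate}
\end{assumption}

\begin{remark}
Part (1) says that no direction is carried by a small fraction of the rows. Part (3) is the only condition on $\beta^\star$. When the natural parameter space is $\R$, it follows from $|X\beta^\star|^2=O(n)$, where $|\cdot|$ is the Euclidean norm. We allow $m=0$, in which case part (2) is empty.
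\end{remark}

To define the coherence index, put $x_{n+k}=a_k$ and $S(d)=\sum_{i\le n}d_ix_ix_i^\top$. Let
\begin{equation}\label{eq:Q}
Q_c=\sup_{d,d',\omega}\ \sum_{i=1}^{n+m}\ \max_{j\le n,\ j\ne i}\big\{x_i^\top S(d)^{-1}S(\omega)S(d')^{-1}x_j\big\}^2.
\end{equation}
The supremum is over $\omega\in[-1,1]^n$ and $d,d'\in[0,1]^n$ with $S(d),S(d')\succeq cX^\top X$. When all weights equal one and $i\le n$, the terms in braces are the off-diagonal entries of the hat matrix. The leverages themselves do not enter the sum.

Choose $M$ so that $P_\eta(|y|>M)\le\delta/8$ for $\eta\in\cI$, and so that $\nu$ has at least two support points in $(-M,M)$ or two atoms in $[-M,M]$. There are constants $h_0,c\in(0,1)$, depending only on $(\nu,\cI,\delta,M)$, such that the next two propositions hold whenever
\begin{equation}\label{eq:regime}
0<h\le h_0,\qquad p\le h\delta n/8,\qquad n\ge n_0,\qquad Q:=1+Q_c.
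\end{equation}
The constants $n_0$ and $C$ depend only on $(\nu,\cI,\delta,M,h)$.

\begin{proposition}\label{prop:main}
Under Assumption~\ref{ass} and \eqref{eq:regime}, Algorithm~\ref{alg:fit} converges geometrically on an event $\cE$ of probability at least $1-2e^{-n/C}$, and the following hold.
\begin{enumerate}
\item[(a)] We have $(X^\top X)^{1/2}(\widehat\beta-\beta^\star)=U+\Delta$ on $\cE$, in which
\[
\E U=0,\qquad \Cov(U)\preceq CI_p,\qquad \E\big[|\Delta|^2\mathbf 1_\cE\big]\le CQ.
\]
In particular, $\E[\{a^\top(\widehat\beta-\beta^\star)\}^2\mathbf 1_\cE]\le CQ\,a^\top(X^\top X)^{-1}a$ for every $a\in\R^p$.
\item[(b)] The statistics $\widehat\xi_k=a_k^\top(\widehat\beta-\beta^\star)/\widehat s_k$, defined arbitrarily off $\cE$, satisfy
\[
\sum_{k=1}^m\ \sup_{t\in\R}\big|\PP(\widehat\xi_k\le t)-\Phi(t)\big|^5\le CQ.
\]
\end{enumerate}
\end{proposition}

\subsection{Theoretical justification of the selection rule}
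Let $m_0$ be the number of null targets, and let $V$ be the number of nulls among the $R$ targets in Step~2 of Algorithm~\ref{alg:select}.

\begin{proposition}\label{prop:fdr}
Under Assumption~\ref{ass} and \eqref{eq:regime}, for all $q\in(0,1)$ and $\gamma\in(0,1]$,
\[
\E\Big(V-(1+\gamma)\frac{qm_0}{m}R\Big)_+\le\frac{CQ\log^3(2m/q)}{\gamma^6}.
\]
Consequently, Algorithm~\ref{alg:select} satisfies
\[
\mathrm{FDR}\le(1+\gamma)\frac{qm_0}{m}+\frac{CQ\log^3(2m/q)}{\gamma^6R_0}.
\]
If $s\ge\max(2R_0,Q)$ targets have $|a_k^\top\beta^\star|\ge C\{\sqrt{\log(2m/(qs))}+u\}$ for some $u>0$, then the expected fraction of them that is selected is at least $1-C/u^2-2e^{-n/C}$.
\end{proposition}

\begin{remark}
The FDR bound does not require any signal to be present, or the false discovery proportion to have a limit. For fixed $q$, it gives $\limsup\mathrm{FDR}\le q$ whenever $R_0/(Q\log^3n)\to\infty$.
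\end{remark}

\subsection{Designs with a small coherence index}
The supremum in \eqref{eq:Q} allows the weights to depend on the whole design. The index is nevertheless small for a broad class of matrices.

\begin{proposition}\label{prop:design}
Let $x_1,\dots,x_n$ be independent, with $\Sigma=n^{-1}\sum_i\E x_ix_i^\top$ invertible and $\|u^\top\Sigma^{-1/2}x_i\|_{\psi_2}\le K$ for all $i$ and all unit vectors $u$. Take either no targets or the $p$ coordinates as targets. In the latter case, suppose that $\Sigma^{-1}$, rescaled to unit diagonal, has norm at most $K$.

There is $\delta=\delta(K)$, and for each $c\in(0,1)$ there is $\kappa=\kappa(c,K)>0$, with the following property. If $p\le\kappa n$, then for every fixed $a>0$, with probability tending to one, Assumption~\ref{ass}(1)--(2) holds and $Q_c\le n^a$.
\end{proposition}

The rows need not be centered, identically distributed or continuous. An intercept, dependent discrete features and mixtures of populations are allowed. On this single event for $X$, Propositions~\ref{prop:main} and~\ref{prop:fdr} apply to every $\beta^\star$ satisfying Assumption~\ref{ass}(3), and $R_0$ may be any fixed positive power of $n$.

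\begin{remark}\label{rem:block}
Small leverages alone are not enough for any estimator. The reason is the incidental parameter problem; compare \cite{chamb}. Consider a logistic model with $B$ blocks of fixed size $T\ge2$, and $\eta_{bt}=\alpha_bw_t+\beta s_t$. Let $w\in[1,2]^T$ have distinct subset sums, and let $s\ne0$ be orthogonal to $w$. The leverages are at most $4/T+1/B$.

At $\beta=0$, the $2^T$ block probabilities are proportional to $e^{\alpha w^\top y}$, so they are linearly independent functions of $\alpha\in[0,1]$. We can thus choose $2^T$ values of $\alpha$ whose block laws form a basis of $\R^{2^T}$. For a small fixed $\beta>0$, the uniform mixture over these values has positive coordinates in that basis, and so equals a mixture with $\beta=0$. Drawing the $\alpha_b$ independently from the two mixing laws gives identical data distributions for every $B$. Hence no estimator of $\beta$ is uniformly consistent.
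\end{remark}

\subsection{Comparison with existing methods}
In the proportional regime, the adjusted Wald statistics of \cite{sc,zsc,sloe,bellec,saw} and the mirror statistics of \cite{dai} are justified for Gaussian designs. The moment estimators of \cite{clm} extend to some non-Gaussian random designs under further conditions on the coefficients and the covariance. Model-X knockoffs \cite{mx} require the law of the features. All of these guarantees average over the design. In return, they are not confined to small $p/n$. The resized bootstrap \cite{zc} and the rescaled Firth estimator \cite{kz} are supported in this regime by simulations.

Without a specific model for the design, the guarantees we know of require $p\ll n$. The MLE generally needs $p^2\ll n$ \cite{port,lin}, and the jackknife of Lin et al.\ \cite{lin} reaches $p^{3/2}\ll n$. For fixed designs with $p$ proportional to $n$, Lei, Bickel and El Karoui \cite{lbe} proved that regression M-estimates are asymptotically normal around their own expectations. The worst-case likelihood ratio bounds of \cite{cpz} concern the whole coefficient vector. To our knowledge, Proposition~\ref{prop:main} is the first result in the literature that centers an estimator at the true coefficients, with valid standard errors, in fixed-design GLMs of proportional dimension.

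The proof uses leave-one-out expansions as in \cite{ek}, and Chatterjee's approach to normal approximation \cite{chat}. Since $x_i$ is fixed, the leave-one-out predictor must be shown to be Gaussian using the responses alone. The main additional step is to show that its variance equals the leverage $v_i$. This is done jointly with the bound on the bias, in Lemma~\ref{lem:moments}.

\section{Conclusion}\label{sec:conclusion}
We have shown that inference and FDR control in canonical GLMs of proportional dimension do not require a random design. A correction of the inverse link removes the bias of the MLE, up to an error determined by the coherence of the design.

Several questions remain. First, we have not determined the largest admissible $p/n$, or whether the estimator is efficient. Second, the normal approximation may fail for $O(Q)$ targets. This is why the selection rule has a minimum size, and why we obtain no power when there are only a few signals. Third, the design in Remark~\ref{rem:block} is coherent and also violates Assumption~\ref{ass}(1). We do not know whether a different estimator could succeed under Assumption~\ref{ass} alone.

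\bigskip\noindent{\Large\bf Appendix}
\appendix
\section{Proof}
We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $e_j$ for a coordinate vector, and $N$ for an independent standard normal variable. The diagonal matrices of the vectors $d,\omega,t$ are $D,\Omega,T$. For a vector, $O(\cdot)$ bounds the Euclidean norm. Until the end of Lemma~\ref{lem:moments}, the constants in $\lesssim$ and $O(\cdot)$ depend only on $(\nu,\cI,\delta,M)$, and \emph{not on $h$}. We take $h$ small and then $n$ large.

\subsection{Proof of Proposition \ref{prop:main}}
\subsubsection{Preliminaries}
\paragraph{Reduction.}
At most $p/h\le\delta n/8$ rows have leverage above $h$. By Hoeffding's inequality, with probability at least $1-e^{-\delta^2n/32}$, at most $\delta n/4$ observations have both $\eta_i\in\cI$ and $|y_i|>M$. We therefore condition on a value of $\cA$ such that all but $\delta n/2$ indices satisfy $i\in\cA$ and $\eta_i\in\cI$. The retained responses are then independent and follow the restricted model.

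Reparametrize so that $X^\top X=I$. Let $Z$ have the rows $z_j=x_j$ for $j\in\cA$, and one row $\sqrt h\,a_k$ for each target. Call its index set $\cJ$, and put $\eta=Z\beta^\star$. Then $|z_j|^2\le h$ and $\delta I\preceq Z^\top Z\preceq(1+1/\delta)I$. On target rows, the response, the functions $f,g,\rho$ and all weights are set to zero. We abbreviate $f_j=f_{v_j}$, $g_j=g_{v_j}$ and $f(\theta)=(f_j(\theta_j))_j$.

The derivatives of $\rho_v'(t)$ in $(t,v)$ are cumulants of bounded variables. Hence those of each fixed order are bounded, and the same holds for $f_v$. By compactness, $\rho_v''$ and $f_v'$ are bounded below on bounded sets.

\paragraph{Weighted hat matrices.}
Call $d\in[0,2M^2]^\cA$ \emph{admissible} if $Z^\top DZ\succeq c_0I$. By Assumption~\ref{ass}(1), weights that are bounded below on all but $\delta n$ observations are admissible for small $c_0$. We fix $c_0$, independently of $h$, small enough for the finitely many families of weights below, and take $c=c_0/(2M^2)$ in \eqref{eq:regime}. For admissible $d$, the matrix $G=Z(Z^\top DZ)^{-1}Z^\top$ satisfies
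\[
\|G\|\lesssim1,\qquad |Ge_j|\lesssim\sqrt h,\qquad G_{jj}\lesssim h,\qquad GDZ=Z.
\]
A superscript $(j)$ means that the $j$th weight is set to zero. Put $k_j=G^{(j)}e_j$ and $\lambda_j=k_{jj}$. The Sherman--Morrison formula gives
\begin{equation}\label{eq:sm}
k_j=(1+d_j\lambda_j)Ge_j,\qquad G^{(j)}u=G\{u+d_j(u^\top k_j)e_j\}.
\end{equation}

Let $\mathcal B=\{\theta\in\operatorname{col}Z:|\theta-\eta|^2\le\delta n/8\}$. A point of $\mathcal B$ has at most $\delta n/8$ coordinates with $|\theta_j-\eta_j|>1$. So the secant slopes of $f$ between $\theta,\theta'\in\mathcal B$ are admissible, even with one more weight set to zero. With $G$ formed from these slopes,
\begin{equation}\label{eq:stab}
\theta-\theta'=G\{f(\theta)-f(\theta')\},\qquad |\theta-\theta'|\lesssim|Z^\top\{f(\theta)-f(\theta')\}|.
\end{equation}

\paragraph{Existence and convergence.}
Let $\mathcal Y_L=\{y\in[-M,M]^\cA:|Z^\top(y-\E y)|\le LM\sqrt{hn}\}$. Hoeffding's inequality on a $1/2$-net of the sphere gives $\PP(y\notin\mathcal Y_4)\le5^pe^{-2hn}\le e^{-hn}$. Changing one coordinate of a point of $\mathcal Y_4$ gives a point of $\mathcal Y_5$. The event $\cE$ is that $\cA$ is as above and $y\in\mathcal Y_4$.

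Let $y\in\mathcal Y_5$ and $v\in[0,h/c_0]^\cJ$. Then $|Z^\top(y-f(\eta))|\lesssim\sqrt{hn}$. The equation $Z^\top(y-f(\theta))=0$ characterizes the minimizer of a strictly convex function on $\operatorname{col}Z$, which is strongly convex on $\mathcal B$. It therefore has a unique solution $\theta(y,v)$, and $|\theta-\eta|\lesssim\sqrt{hn}$. For $y\notin\mathcal Y_5$ we set $\theta(y,v)=\eta$. In both cases let $d_j=f_j'(\theta_j)$, which defines $\lambda(y,v)\in[0,h/c_0]^\cJ$.

By \eqref{eq:stab}, $\theta$ and $d$ are $O(1)$-Lipschitz in $v$. For two weight vectors,
\[
G_{jj}-G'_{jj}=\sum_lG_{jl}G'_{jl}(d_l'-d_l),
\]
and the matrix $(G_{jl}G'_{jl})$ has absolute row and column sums $O(h)$. Since $\lambda_j=G_{jj}/(1-d_jG_{jj})$, the map $v\mapsto\lambda(y,v)$ has Lipschitz constant $O(h)\le1/2$. Algorithm~\ref{alg:fit} thus converges geometrically on $\cE$, to the fixed point $\widehat v$ and to $\widehat\theta=Z\widehat\beta$.

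\paragraph{An oracle.}
From now on, $v$ is the deterministic fixed point of the contraction $v\mapsto\E\lambda(y,v)$, and $\theta,d,G,k_j,\lambda_j$ refer to this $v$. On $\cE$,
\begin{equation}\label{eq:oracle}
|\widehat v-v|+|\widehat\theta-\theta|\lesssim|\lambda-v|.
\end{equation}
For a deterministic unit vector $u\in\R^\cJ$, define
\[
r=y-f(\theta),\qquad W_j=\theta_j-v_jr_j,\qquad \bar k_j=\E k_j,\qquad F_j=u^\top(\theta-\bar k_jr_j).
\]
By \eqref{eq:link}, $r_j=g_j(y_j,W_j)$. Since $\bar k_{jj}=v_j$, the choice $u=e_j$ gives $F_j=W_j$.

\paragraph{Error terms.}
The symbol $\eps_j$ denotes nonnegative random variables, which may depend on $u$ and change from line to line, such that
\[
\sum_{j\in\cJ}\sup_u\E\eps_j^2\lesssim Q.
\]
The symbol $\bar\eps_j$ denotes deterministic numbers, free of $u$, with $\sum_j\bar\eps_j^2\lesssim Q$. Pointwise estimates are asserted for response vectors in $\mathcal Y_4$. Off that set, all the errors are bounded by a fixed power of $n$, and we set $\eps_j$ equal to such a power. This adds $n^{O(1)}e^{-hn}$ to expectations, which is harmless because $Q\ge1$. We do not display these terms.

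\subsubsection{Technical lemmas}
For $y^*\in[-M,M]^\cA$, let $y^l$ be $y$ with its $l$th entry replaced by $y_l^*$. Let $B$ have the columns $\theta(y^l)-\theta(y)$ for $l\in\cA$, and zero columns at the targets.

We also use tuples $\zeta_l=(y_l,y_l',y_l^+,y_l^-)$, independent over $l$, in which each entry has the law of $y_l$. A prime on $\theta,d,G,k_j$ denotes evaluation at $y'$. A vector is \emph{local} if its $l$th entry is a function of $(\theta_l,\theta_l',\zeta_l)$ that is $O(1)$, together with its first two derivatives in $(\theta_l,\theta_l')$. The vectors $d,d',r$ are local.

\begin{lemma}\label{lem:incr}
We have $\|B\|\lesssim1$. For a local vector, the matrix whose $l$th column is its increment when $\zeta_l$ is replaced also has norm $O(1)$.
\end{lemma}
\begin{proof}
By \eqref{eq:stab}, each column of $B$ has norm $O(\sqrt h)$. Taylor expansion of the estimating equation gives $B=G\operatorname{diag}(y^*-y)-GH$, with $|H_{jl}|\lesssim B_{jl}^2$. The absolute column sums of $H$ are $O(h)$, and its absolute row sums are $O(\|B\|^2)$. Thus $\|B\|\lesssim1+\sqrt h\,\|B\|$, which proves the first claim.

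For a local vector, the diagonal increments are bounded. The off-diagonal ones have the form $\alpha_jB_{jl}+\alpha_j'B'_{jl}+O(B_{jl}^2+B_{jl}'^2)$ with bounded $\alpha_j,\alpha_j'$. The last term has bounded row and column sums.
\end{proof}

\begin{lemma}\label{lem:conc}
For a local vector $\omega$, let $P_j=G'^{(j)}\Omega^{(j)}k_j$ and $\mu_j=\max_{l\in\cA\setminus\{j\}}(|k_{jl}|+|P_{jl}|)$. Then
\[
\sum_j\mu_j^2\lesssim Q,\qquad \Var(u^\top P_j)\lesssim\E\mu_j^2.
\]
In particular, $u^\top(k_j-\bar k_j)$ and $\lambda_j-v_j$ are $O(\eps_j)$.
\end{lemma}
\begin{proof}
By \eqref{eq:sm}, $k_j$ and $P_j$ are linear combinations, with bounded coefficients, of $Ge_j$, $G'e_j$ and $G'\Omega Ge_j$. Since $G=GDG$, the first claim follows from \eqref{eq:Q}.

For the second claim, fix $j$, set the $j$th entry of every weight vector to zero, and drop $j$ from the notation. Resample $\zeta_l$, and mark the new quantities with a tilde. Let $\Delta_d,\Delta_{d'},\Delta_\omega$ be the diagonal matrices of increments. The resolvent identity gives
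\[
\widetilde P-P=\widetilde G'\big(\Delta_\omega k-\Delta_{d'}P-\widetilde\Omega\widetilde G\Delta_dk\big).
\]
With $\alpha_1=G'u$ and $\alpha_2=G\Omega\alpha_1$, this becomes
\begin{equation}\label{eq:dP}
u^\top(\widetilde P-P)=\widetilde\alpha_1^\top(\Delta_\omega k-\Delta_{d'}P)-\widetilde\alpha_2^\top\Delta_dk.
\end{equation}
First replace $\widetilde\alpha_i$ by $\alpha_i$. Each increment vector is then paired with a vector that does not depend on $l$ and has norm $O(\mu_j)$ on $\cA\setminus\{j\}$. By Lemma~\ref{lem:incr}, the sum of squares over $l$ is $O(\mu_j^2)$.

The replacement changes \eqref{eq:dP} by $O(\mu_j)\sum_i|\widetilde\alpha_i-\alpha_i|$, in which
\[
\widetilde\alpha_1-\alpha_1=-\widetilde G'\Delta_{d'}\alpha_1,\qquad
\widetilde\alpha_2-\alpha_2=\widetilde G\{\Delta_\omega\alpha_1+\widetilde\Omega(\widetilde\alpha_1-\alpha_1)-\Delta_d\alpha_2\}.
\]
The increment matrices in Lemma~\ref{lem:incr} have rows of bounded norm, so $\sum_l|\widetilde\alpha_i-\alpha_i|^2\lesssim1$. The Efron--Stein inequality gives the variance bound. Finally, $P_j=k_j$ when $y'=y$ and $\omega=d$.
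\end{proof}

\begin{lemma}\label{lem:loo}
Let $t_l=(1+v_ld_l)\{g_l(y_l^*,W_l)-r_l\}$ and $E=B-GT$. Then $|Ee_j|$ and $|E^\top e_j|$ are $O(\eps_j)$. As vectors indexed by $l\in\cA$,
\begin{align}
\big(W_j(y^l)-W_j\big)_l&=T^{(j)}k_j+O(\eps_j),\label{eq:dW}\\
\big(F_j(y^l)-F_j\big)_l&=T^{(j)}G^{(j)}u+E^\top u+O(\eps_j).\label{eq:dF}
\end{align}
Both vectors have norm $O(1)$. Every entry of the first, and the $j$th entry of the second, is $O(\eps_j)$.
\end{lemma}
\begin{proof}
Put $s=g_l(y_l^*,W_l)-r_l$, $\widetilde\theta=\theta+sk_l\in\mathcal B$ and $\widetilde r=y^l-f(\widetilde\theta)$. For $i\in\cA\setminus\{l\}$, we have $\widetilde r_i=r_i-sd_ik_{li}+O(k_{li}^2)$. Also
\[
\widetilde\theta_l=W_l+v_lg_l(y_l^*,W_l)+s(\lambda_l-v_l),
\]
so \eqref{eq:link} gives $\widetilde r_l=r_l+s+O(|\lambda_l-v_l|)$. Since $Z^\top r=0$ and $Z^\top D^{(l)}k_l=z_l$, we obtain $|Z^\top\widetilde r|\lesssim\mu_l+|\lambda_l-v_l|$. By \eqref{eq:stab},
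\begin{equation}\label{eq:loo}
\theta(y^l)=\theta+sk_l+O(\eps_l),\qquad r_l(y^l)=r_l+s+O(\eps_l).
\end{equation}
Together with \eqref{eq:sm}, this bounds the columns of $E$. It also bounds the rows, because their squared norms have the same sum.

For $l=j$, \eqref{eq:loo} shows that the increment of $F_j$ is $su^\top(k_j-\bar k_j)+O(\eps_j)=O(\eps_j)$, and likewise for $W_j$. For $l\ne j$, the increment of $r_j$ is $-d_jB_{jl}+O(B_{jl}^2)$. The vector $(B_{jl})_{l\ne j}$ has norm $O(1)$ and entries $O(\mu_j+|E^\top e_j|)$, so $(B_{jl}^2)_{l\ne j}=O(\eps_j)$. Up to this error, the two increment vectors off $j$ are
\[
(1+v_jd_j)B^\top e_j\qquad\text{and}\qquad B^\top\{u+d_j(u^\top\bar k_j)e_j\}.
\]
Substitute $B=GT+E$, replace $v_j$ and $u^\top\bar k_j$ by $\lambda_j$ and $u^\top k_j$ using Lemma~\ref{lem:conc}, and apply \eqref{eq:sm}. This gives \eqref{eq:dW} and \eqref{eq:dF}. The norm bounds follow from Lemma~\ref{lem:incr}, and the entries of $T^{(j)}k_j$ are $O(\mu_j)$.
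\end{proof}

By the Efron--Stein inequality, Lemma~\ref{lem:incr} also gives
\begin{equation}\label{eq:var}
\Var(u^\top\theta)+\Var(F_j)+\Var(W_j)\lesssim1.
\end{equation}

\begin{lemma}\label{lem:stein}
There are $\eps_j$ such that, for every $\varphi\in C^2(\R)$ with bounded first two derivatives,
\[
\big|\Cov(\varphi(W_j),F_j)-\E\varphi'(W_j)\Cov(W_j,F_j)\big|\le\E\Big[\eps_j\sup_{|w-W_j|\le\eps_j}\big(|\varphi'(w)|+|\varphi''(w)|\big)\Big].
\]
\end{lemma}
\begin{proof}
Obtain $y'$ from $y$ by keeping each coordinate with probability $\varrho$ and resampling it otherwise. Let $y^+,y^-$ be further independent copies of $y$. Let $\nabla_lF(y)$ be the value of $F$ with $y_l$ replaced by $y_l^+$, minus its value with $y_l$ replaced by $y_l^-$. For bounded functions $H$ and $F$,
\begin{equation}\label{eq:cov}
\Cov(H,F)=\frac12\int_0^1\E\langle\nabla H(y),\nabla F(y')\rangle\,d\varrho.
\end{equation}
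Indeed, in terms of the Hoeffding decompositions, the integrand is $2\sum_{S\ne\emptyset}|S|\varrho^{|S|-1}\E[H_SF_S]$.

Fix $\varrho$. Apply Lemma~\ref{lem:loo} with $y^*=y^+$ and with $y^*=y^-$, and subtract. Write $T$ for the resulting difference of diagonal matrices at $y$, and $T',E'$ for the differences at $y'$. The diagonal of $\Omega=TT'/2$ is local, and
\[
\Gamma_j:=\tfrac12\langle\nabla W_j(y),\nabla F_j(y')\rangle=u^\top P_j+\tfrac12u^\top E'T^{(j)}k_j+O(\eps_j).
\]
By \eqref{eq:sm}, the vectors $T^{(j)}k_j$ are the columns of a matrix of norm $O(1)$. Hence $\sum_j|E'T^{(j)}k_j|^2\lesssim\|E'\|_F^2$, and the middle term is $O(\eps_j)$. Lemma~\ref{lem:conc} now gives $\Gamma_j-\E\Gamma_j=O(\eps_j)$.

The increments of $W_j$ have norm $O(1)$ and entries $O(\eps_j)$. By Taylor's formula,
\[
\nabla\varphi(W_j)=\varphi'(W_j)\nabla W_j+O\Big(\eps_j\sup_{|w-W_j|\le\eps_j}|\varphi''(w)|\Big).
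\]
Insert this in \eqref{eq:cov}, and use $\Cov(W_j,F_j)=\int_0^1\E\Gamma_j\,d\varrho$. All bounds are uniform in $\varrho$, so treating $\varrho$ as an additional uniform random variable gives the stated form.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $b_j=\E W_j-\eta_j$ and $\tau_j=\Var(W_j)-v_j$. Then $|b|^2+|\tau|^2+|\E\theta-\eta|^2\lesssim Q$.
\end{lemma}
\begin{proof}
\emph{Step 1: Gaussian approximation.} Let $\varphi$ have three bounded derivatives, and put $\sigma_j^2=\Var(W_j)$. By Gaussian integration by parts and Lemma~\ref{lem:stein} with $u=e_j$, the function
\[
s\mapsto\E\varphi\big(\E W_j+\sqrt s\,(W_j-\E W_j)+\sqrt{1-s}\,\sigma_jN\big)
\]
has derivative $O(\bar\eps_j)$ on $(0,1)$. Changing the Gaussian variance from $\sigma_j^2$ to $v_j$ costs $O(|\tau_j|)$. By Lemma~\ref{lem:loo}, resampling $y_j$ makes $(W_j,F_j)$ independent of the original $y_j$, and changes it by $O(\eps_j)$. Therefore, for $\psi(y,w)$ equal to $g_j$, $g_j^2$ or $\rho_{v_j}''(w+v_jy)$,
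\begin{equation}\label{eq:gauss}
\E\psi(y_j,W_j)=\E\psi(y_j,\eta_j+b_j+\sqrt{v_j}N)+O(|\tau_j|+\bar\eps_j).
\end{equation}

\emph{Step 2: the mean.} For $\psi=g_j$, the expectation on the right of \eqref{eq:gauss} vanishes at $b_j=0$, by \eqref{eq:score}. Thus $\E r_j=-\alpha_jb_j+O(|\tau_j|+\bar\eps_j)$. Here $\alpha_j\in[0,M^2]$ is an average of values of $\rho_{v_j}''$. It is bounded below when $j\in\cA$, $\eta_j\in\cI$ and $|b_j|\le2$.

Put $\bar b=\E\theta-\eta$, so that $\bar b_j=b_j+v_j\E r_j$. Then
\[
\E r_j=-\frac{\alpha_j}{1-v_j\alpha_j}\,\bar b_j+O(|\tau_j|+\bar\eps_j).
\]
Since $\E\theta\in\mathcal B$ and $|v_j\E r_j|\le1$, the weights $\alpha_j/(1-v_j\alpha_j)$ are admissible. Multiply by their hat matrix, and use $Z^\top\E r=0$ and $\bar b\in\operatorname{col}Z$. This bounds $\bar b$, and then $\E r$ and $b$:
\begin{equation}\label{eq:mean}
|\bar b|+|b|\lesssim|\tau|+\sqrt Q.
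\end{equation}

\emph{Step 3: the variance.} Define
\[
I_j=\E\rho_{v_j}''(W_j+v_jy_j)=\E\frac{d_j}{1+v_jd_j},\qquad \chi_j=\Cov(\theta-\bar k_jr_j,W_j)\in\R^\cJ.
\]
By \eqref{eq:score} and \eqref{eq:gauss}, $\Var(r_j)=I_j+O(|b_j|+|\tau_j|+\bar\eps_j)$.

Let $\bar g_j(w)=\E g_j(y_j,w)$. Resampling $y_j$ and using \eqref{eq:var} shows that $\E\bar g_j'(W_j)=-I_j+O(\bar\eps_j)$ and $\Cov(F_j,r_j)=\Cov(F_j,\bar g_j(W_j))+O(\bar\eps_j)$. Lemma~\ref{lem:stein}, which is uniform in $u$, therefore gives
\[
\Cov(\theta-\bar k_jr_j,r_j)=-I_j\chi_j+O(\bar\eps_j).
\]
The $j$th coordinate reads $\Cov(W_j,r_j)=-I_jv_j+O(|\tau_j|+\bar\eps_j)$.

Write $\approx$ for equality up to a vector of norm $O(\sqrt h(|b_j|+|\tau_j|)+\bar\eps_j)$. Since $|\bar k_j|\lesssim\sqrt h$, the preceding estimates give
\begin{align*}
\Cov(\theta,r_j)&=\Cov(\theta-\bar k_jr_j,r_j)+\bar k_j\Var(r_j)\approx I_j(\bar k_j-\chi_j),\\
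\Cov(\theta,\theta_j)&=\chi_j+\bar k_j\Cov(r_j,W_j)+v_j\Cov(\theta,r_j)\approx(1-v_jI_j)\chi_j.
\end{align*}
By \eqref{eq:sm} and Lemma~\ref{lem:conc}, we also have $\E Ge_j\approx(1-v_jI_j)\bar k_j$. Let $\Xi=\E G-\Cov(\theta)$ and $\bar d_j=I_j/(1-v_jI_j)$. It follows that
\begin{equation}\label{eq:Xi}
\Xi e_j\approx(1-v_jI_j)(\bar k_j-\chi_j),\qquad \Cov(\theta,r_j)\approx\bar d_j\,\Xi e_j.
\end{equation}
The weights $\bar d_j\ge\E d_j/2$ are admissible. Let $\bar G$ be their hat matrix. The rows of $\Xi$ lie in $\operatorname{col}Z$, and $\Cov(\theta,r)Z=0$. Hence
\[
\Xi=\Xi\bar D\bar G=\{\Xi\bar D-\Cov(\theta,r)\}\bar G,\qquad\text{so}\qquad \|\Xi\|_F\lesssim\sqrt h(|b|+|\tau|)+\sqrt Q.
\]
The $j$th coordinate of $\bar k_j-\chi_j$ is $-\tau_j$. Thus \eqref{eq:Xi} gives $|\tau|\lesssim\sqrt h(|b|+|\tau|)+\sqrt Q$. Together with \eqref{eq:mean}, this proves the lemma for small $h$.
\end{proof}

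From here on, constants may depend on $h$. For a target $j$, both $v_j$ and $\widehat v_j$ lie in $[h/(2M^2),h/c_0]$, and $\widehat\xi_j=(\widehat\theta_j-\eta_j)/\sqrt{\widehat v_j}$. Put $\xi_j=(\theta_j-\eta_j)/\sqrt{v_j}$. For $w\in(0,1]$, let $\psi_t$ be smooth and nondecreasing, equal to $0$ on $(-\infty,t-w]$ and to $1$ on $[t,\infty)$, with $|\psi_t'|\lesssim1/w$ and $|\psi_t''|\lesssim1/w^2$.

\begin{lemma}\label{lem:tail}
For a target $j$, for $\xi=\pm\xi_j$, and for $|t|\le6/w$,
\[
\E\psi_t(\xi-w)\le\bar\Phi(t-w)+\bar\eps_j^2/w^4,\qquad \E\psi_t(\xi+w)\ge\bar\Phi(t)-\bar\eps_j^2/w^4.
\]
The numbers $\bar\eps_j$ do not depend on $t$ or $w$.
\end{lemma}
\begin{proof}
For a target, $W_j=\theta_j$. Lemmas~\ref{lem:stein} and~\ref{lem:moments} give
\begin{equation}\label{eq:steinxi}
|\E[\xi\varphi(\xi)-\varphi'(\xi)]|\le\E\Big[\eps_j\sup_{|x-\xi|\le\eps_j}(|\varphi|+|\varphi'|+|\varphi''|)(x)\Big].
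\end{equation}
The bounded solution of $x\varphi-\varphi'=\psi_t-\E\psi_t(N)$ is
\[
\varphi(x)=\sqrt{2\pi}\,e^{x^2/2}\int\Phi(x\wedge s)\bar\Phi(x\vee s)\psi_t'(s)\,ds.
\]
It satisfies $0<\varphi\le1$, $|\varphi'|\le1$ and $|\varphi''|\le2\sup|\psi_t'|$ \cite[Lemmas 2.3 and 2.4]{cgs}.

We claim that $\varphi+|\varphi'|+|\varphi''|\le L\varphi$ with $L\asymp w^{-2}$. On $[t-w,t]$ this holds because $\varphi\gtrsim1/(1+|t|)\gtrsim w$. To the left and to the right of this interval, $\varphi$ is a multiple of $\int_0^\infty e^{xz-z^2/2}dz$ and of $\int_0^\infty e^{-xz-z^2/2}dz$, respectively. Differentiating under the integral bounds $|\varphi'|/\varphi$ and $|\varphi''|/\varphi$ there by $O(1+t^2)$. This proves the claim.

Apply \eqref{eq:steinxi} to $\varphi(\cdot-w)$. On $\{\eps_j\le w/(3L)\}$, the claim bounds the supremum by $3L\varphi(\xi-w)$. On the complement, the integrand is $O(\eps_j^2/w^4)$. Hence
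\[
\E\psi_t(\xi-w)-\E\psi_t(N)=\E[\xi\varphi(\xi-w)-\varphi'(\xi-w)]-w\,\E\varphi(\xi-w)\le C\,\E\eps_j^2/w^4.
\]
The lower bound follows in the same way from $\varphi(\cdot+w)$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:main}}
Take $U=(Z^\top Z)^{-1}Z^\top(\theta-\E[\theta\mid\cA])$ for the values of $\cA$ considered above, and $U=0$ otherwise. Part (a) follows from \eqref{eq:oracle}, \eqref{eq:var} and Lemmas~\ref{lem:conc} and~\ref{lem:moments}.

For part (b), call a target \emph{regular} if $\cE$ holds and $|\widehat\theta_j-\theta_j|+|\widehat v_j-v_j|\le w^2/C$, for a large constant $C$. By \eqref{eq:oracle} and Lemma~\ref{lem:conc}, target $j$ is irregular with probability at most $\bar\eps_j^2/w^4$. For a regular target and $|t|\le1/w$,
\begin{equation}\label{eq:compare}
\pm\xi_j\ge t+w\ \Longrightarrow\ \pm\widehat\xi_j\ge t\ \Longrightarrow\ \pm\xi_j\ge t-w.
\end{equation}
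Lemma~\ref{lem:tail} then places $\PP(\widehat\xi_j\ge t)$ between $\bar\Phi(t+3w)-\bar\eps_j^2/w^4$ and $\bar\Phi(t-3w)+\bar\eps_j^2/w^4$. Monotonicity handles $|t|>1/w$. The Kolmogorov distance is thus $O(w+\bar\eps_j^2/w^4)$ for every $w\in(0,1]$, and so it is $O(\bar\eps_j^{2/5})$. Sum the fifth powers and average over $\cA$, using Jensen's inequality. \qed

\subsection{Proof of Proposition \ref{prop:fdr}}
Let $t_*=\sqrt{2\log(m/q)}$ and $w=\gamma/\{30(1+t_*)\}$. For $t\in w\mathbb Z\cap[0,t_*]$, define
\[
N_t^\pm=\sum_{j\text{ null}}\psi_{t-2w}(\pm\xi_j-w),\qquad L_t=m_0\bar\Phi(t-5w)+CQ/w^4.
\]
Lemma~\ref{lem:tail} gives $\E N_t^\pm\le L_t$.

Resample one response, and expand each summand to second order. Both $B$ and its entrywise square have bounded norm, and each increment of $\xi_j$ is at most $\eps_j$. The Efron--Stein inequality and Lemma~\ref{lem:tail} give
\[
\Var(N_t^\pm)\lesssim w^{-4}\sum_{j\text{ null}}\big\{\PP(\pm\xi_j\ge t-3w)+\PP(\eps_j>w)\big\}\lesssim w^{-4}L_t.
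\]
Using $(x-a)_+\le x^2/(4a)$, we obtain $\E(N_t^\pm-(1+\gamma/3)L_t)_+\lesssim w^{-4}/\gamma$. There are $O(\gamma/w^2)$ grid points. So the sum $H$ of these positive parts, over the grid and both signs, satisfies $\E H\lesssim w^{-6}$.

If $R\ge1$, define $\widehat t\in[0,t_*]$ by $2\bar\Phi(\widehat t)=qR/m$, and let $t$ be the grid point with $t\le\widehat t<t+w$. By \eqref{eq:compare}, $V$ is at most $N_t^++N_t^-$ plus the number of irregular targets. The normal hazard rate is at most $1+t_*$ on $(-\infty,t_*]$, so
\[
\bar\Phi(t-5w)\le e^{\gamma/5}\bar\Phi(\widehat t)\le(1+\gamma/3)\bar\Phi(\widehat t).
\]
Therefore
\[
V\le(1+\gamma)\frac{qm_0}{m}R+H+O(Q/w^4)+\#\{\text{irregular targets}\}.
\]
This proves the first bound, since the excluded values of $\cA$ have exponentially small probability. Dividing by $R$ on $\{R\ge R_0\}$ gives the FDR bound.

For the power, note that $\widehat s_k\asymp1$ on $\cE$. By Proposition~\ref{prop:main}(a) and Assumption~\ref{ass}(2), the sum of $\E[\widehat\xi_k^2\mathbf 1_\cE]$ over the $s$ signals is $O(s+Q)=O(s)$. So the number $J$ of signals with $|\widehat\xi_k|>u$ satisfies $\E[J\mathbf 1_\cE]\lesssim s/u^2$. The other signals have p-values at most $qs/(2m)$. If $J\le s/2$, all of them are selected, because $R\ge s/2\ge R_0$. The fraction missed on $\cE$ is thus at most $2J/s$. \qed

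\subsection{Proof of Proposition \ref{prop:design}}
In this subsection, let $z_i=\Sigma^{-1/2}x_i/\sqrt n$ for $i\le n$, and let $z_{n+k}$ be the unit vector along $\Sigma^{-1/2}e_k$. Let $Z$ have these rows, and put $S(d)=\sum_{i\le n}d_iz_iz_i^\top$.

Bernstein's inequality on a net, as in \cite{versh}, and a union bound over subsets give the following for each fixed $\alpha\in(0,1)$. When $p/n$ is small, with probability tending to one,
\begin{equation}\label{eq:subg}
\tfrac12I\preceq S(\mathbf 1)\preceq2I,\qquad \max_{|I|\le\alpha n}\|S(\mathbf 1_I)\|\le C_K\{p/n+\alpha\log(e/\alpha)\}.
\end{equation}
This implies Assumption~\ref{ass}(1)--(2) for small $\delta$ and $\kappa$. Now choose $\alpha$ and $\kappa$ so that the last bound is at most $c/4$, and work on the event \eqref{eq:subg}. Fix an integer $r\ge1$. Constants below depend on $(c,K,r)$.

A \emph{word} of length $\ell$ is a matrix $P=ZHZ^\top$, in which
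\[
H=S(d_1)^{-1}S(\omega_1)S(d_2)^{-1}\cdots S(\omega_{\ell-1})S(d_\ell)^{-1},
\]
with $\omega_i\in[-1,1]^n$, $d_i\in[0,1]^n$ and $S(d_i)\succeq cI/4$. It has \emph{level} $k\le r$ if $\ell\le k+2$ and each $d_i$ arises from a vector $d$ with $S(d)\succeq cI/2$ by setting at most $k\alpha n/r$ entries to zero.

For a map $\pi:[n+m]\to[n]$ without fixed points, put $|P|_\pi^2=\sum_iP_{i,\pi(i)}^2$. Let $q_k$ be the supremum of $|P|_\pi$ over all such maps and all words of level $k$. Then $Q_c\lesssim q_0^2$ and $q_r\lesssim\sqrt n$. Put $o(i)=i$ for $i\le n$, and $o(i)=\pi(i)$ for $i>n$.

\subsubsection{Technical lemmas}
\begin{lemma}\label{lem:decouple}
With probability tending to one, the following holds for all $I\subset[n]$, all $\pi$, and all words of length at most $r+2$ whose weights all vanish on $I$:
\[
\sum_{i:\,o(i)\in I}P_{i,\pi(i)}^2\lesssim\log n.
\]
\end{lemma}
\begin{proof}
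Fix $I$, $\pi$ and the weights. The matrix $H$ depends only on the rows outside $I$. Replace it by zero if it is undefined or its norm exceeds a large constant.

Color $[n]$ with three colors so that $i$ and $\pi(i)$ always have different colors. This is possible because each component of the graph of $\pi$ has at most one cycle. For one color class $I'$ of $I$, condition on the rows outside $I'$. The vectors $Hz_{\pi(i)}$, $i\in I'$, are then fixed, and we replace by zero those whose norm exceeds a large constant. The variables $\sqrt n\,P_{i,\pi(i)}$ are independent and uniformly sub-Gaussian. Hence $\E\exp(c'n\sum_{i\in I'}P_{i,\pi(i)}^2)\le2^n$ for some $c'>0$.

For the targets, condition on the rows outside $I$. For $j\in I$, let $A_j$ consist of the $m_j$ target rows with $\pi(i)=j$. Their contribution is $|A_jHz_j|^2$. The matrix $A_jH$ has bounded norm and rank at most $m_j$, so a net of its range gives $\E\exp(c'n|A_jHz_j|^2)\le10^{m_j}$. These terms are independent, and $\sum_jm_j\le n$.

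Thus the truncated sum exceeds $L\log n$ with probability at most $\exp(Cn-c''Ln\log n)$. There are $e^{O(n\log n)}$ choices of $I$, $\pi$ and weights on an $n^{-2}$-grid, so a union bound applies for large $L$. On \eqref{eq:subg}, rounding the weights of a word toward zero changes $|P|_\pi$ by $O(n^{-3/2})$, and the truncations have no effect.
\end{proof}

\begin{lemma}\label{lem:rankone}
Suppose that two words $P,\widetilde P$ of length $\ell\le r+2$ differ only in their weights at index $l$. Then $\widetilde P-P$ is a linear combination, with bounded coefficients, of matrices $P_1e_le_l^\top P_2$. Here $P_1$ is an initial subword of $P$, $P_2$ is a final subword of $P$, and their lengths sum to at most $\ell+1$.
\end{lemma}
\begin{proof}
Each factor $S(\omega)$ changes by a bounded multiple of $z_lz_l^\top$. Each factor $S(d)^{-1}$ changes by a multiple of $S(d)^{-1}z_lz_l^\top S(d)^{-1}$, and the multiple is bounded because both inverses are bounded. Expand the product. In each term, the part between the first and the last occurrence of $z_l$ is a bounded scalar.
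\end{proof}

\subsubsection{Proof of Proposition \ref{prop:design}}
Fix a design satisfying \eqref{eq:subg} and Lemma~\ref{lem:decouple}. Take a word $P$ of level $k<r$ and a map $\pi$. Partition $[n]$ into $O(1)$ groups of size at most $\alpha n/r$, and let $J$ be one group. Form $I\subset J$ by including each index independently with probability $s$. Let $P^I$ be the word with all weights on $I$ set to zero. Expectations below are over $I$ only.

First, $\frac{d}{ds}\E P^I=\E\sum_{l\in J}(P^{I\cup\{l\}}-P^{I\setminus\{l\}})$. By Lemma~\ref{lem:rankone}, the inner sum is a sum of $O(1)$ matrices $P_1^I\Omega P_2^I$ with bounded diagonal $\Omega$. Each is a bounded multiple of a word of level $k+1$. Therefore
\[
|P-\E P^I|_\pi\lesssim s\,q_{k+1}.
\]

Second, let $l=o(i)\in J$. By Lemma~\ref{lem:rankone}, $P^I_{i,\pi(i)}$ is a bounded linear combination of the $(i,\pi(i))$ entries of subwords of $P^{I\cup\{l\}}$. For each subword $P_1$,
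\[
\E\big(P_1^{I\cup\{l\}}\big)_{i,\pi(i)}^2=s^{-1}\,\E\big[\mathbf 1\{l\in I\}\,(P_1^I)_{i,\pi(i)}^2\big].
\]
Lemma~\ref{lem:decouple} then gives $\E\sum_{i:\,o(i)\in J}(P^I_{i,\pi(i)})^2\lesssim s^{-1}\log n$.

Combining the two bounds and summing over the groups, we obtain
\[
q_k\lesssim\sqrt{s^{-1}\log n}+s\,q_{k+1},\qquad k<r.
\]
Iterate with $s=n^{-1/(2r)}$, and use $q_r\lesssim\sqrt n$. This yields $Q_c\lesssim q_0^2\lesssim n^{1/(2r)}\log n$. The constant $\kappa$ does not depend on $r$, so taking $r>1/(2a)$ completes the proof. \qed

\end{document}
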